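# Line bundles on torsors of polarized abelian threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Poonen and Stoll asked whether every polarization of an abelian variety is represented by a line bundle on some torsor. Counterexamples were recently found by Laga in dimension seven and higher. It is shown here that, in characteristic zero, counterexamples exist in dimension $g$ if and only if $g\ge3$. From dimension four on they exist over a rational function field in one variable over a number field. The obstruction is computed with analogues of the untwisted representatives that were introduced for fixed point resolution in conformal field theory.

## 1. Introduction

Over an algebraically closed field every polarization $\lambda:A\to A^\vee$ comes from an ample line bundle on $A$. Over a general field $k$ this is false. The familiar remedy is to replace $A$ by a torsor: the theta divisor of a curve of genus $g$, for instance, lives naturally on ${\rm Pic}^{g-1}$ rather than on the Jacobian. Poonen and Stoll [1, §4] asked whether this remedy is always available. Is every polarization represented by a line bundle, defined over $k$, on some $A$-torsor?

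The best result known to us is due to Laga [2]. He gave a criterion that depends only on the kernel of $\lambda$, deduced a positive answer for odd and for small even degree, and showed that counterexamples exist in every dimension $g\ge7$. This leaves the question of the lowest dimension in which the remedy fails, which we settle here.

All fields have characteristic zero. The type of $\lambda$ is the sequence $d_1|d_2|\dots|d_g$ with $\ker\lambda\cong\bigoplus_i(\mathbf Z/d_i)^2$. We prove the following.

* **(I)** For every type with $d_1,d_2$ odd and $16|d_g$ there is a counterexample. In particular there is one of type $(1,\dots,1,16)$ in every dimension $g\ge3$.
* **(II)** There is a number field $k_0$ such that counterexamples over $k_0(t)$ exist in every dimension $g\ge4$.
* **(III)** There is no counterexample if at most one $d_i$ is odd, or if all are odd. In particular there is none for $g\le2$.

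In (I) and (II) no torsor carries even a Galois invariant class of line bundles representing $\lambda$. We claim no novelty for (III), whose odd case is in [2]. It is included because it shows that (I) is sharp.

The method has a parallel in Schellekens' work on simple current extensions [3], which builds on [4]. There one has a finite abelian group, the stabilizer, with an alternating form called the twist. Its radical is the untwisted stabilizer, and there are phases $\eta$ whose product rule is governed by the twist. Each further symmetry is given an *untwisted representative*, which is unique up to the untwisted stabilizer. These representatives multiply only up to a cocycle, and the new data are isolated by performing an extension in two steps.

Our construction is similar, with the 2-torsion of $A$ as stabilizer and the Galois group as the further symmetries. The cocycle of the representatives then obstructs the existence of the torsor. No conformal field theory is needed in the proofs.

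Two ideas are borrowed. The relation between quadratic forms and the class of Poonen and Stoll is that of Poonen and Rains [6]. Testing a Brauer class on a pair of commuting elements goes back to Bogomolov [10]. The criterion of [2] is not used.

Section 2 lists the known results that we need. In section 3 we choose the representatives and derive a necessary condition. Statement (I) is obtained in section 4, and (III) and (II) in section 5. Two auxiliary arguments are placed in the appendices.

## 2. Polarizations and symmetric line bundles

Let $(A,\lambda)$ be a polarized abelian variety over $k$, and $G_k$ the absolute Galois group. Points are taken over $\bar k$. For a line bundle $\mathcal L$ on $A_{\bar k}$ put $\phi_{\mathcal L}(x)=t_x^*\mathcal L\otimes\mathcal L^{-1}$. We write
$$S=A[2],\qquad K=\ker\lambda,\qquad F(x,y)=e_2(x,\lambda y),$$
where $e_2:A[2]\times A^\vee[2]\to\mathbf F_2$ is the Weil pairing, written additively. The following facts are standard.

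* $\{1\}$ The form $F$ on $S$ is alternating and Galois invariant. Its radical is $U=K[2]$.

* $\{2\}$ The symmetric classes $\mathcal L$ with $\phi_{\mathcal L}=\lambda$ are in Galois equivariant bijection with the functions $\eta:S\to\mathbf F_2$ satisfying
$$\eta(x+y)=\eta(x)+\eta(y)+F(x,y).\tag{2.1}$$
Tensoring $\mathcal L$ with $P\in A^\vee[2]$ adds $e_2(\cdot,P)$ to $\eta$ [5, §2], [6, §3].

* $\{3\}$ Let $X$ be a smooth projective geometrically connected variety. A Galois invariant class $\mathcal L\in{\rm Pic}(X_{\bar k})$ comes from a line bundle on $X$ if and only if a certain element of ${\rm Br}(k)$ vanishes. That element is killed by the degree of any zero-cycle on $X$, and by $h^0(\mathcal L)$ [8].

* $\{4\}$ Let $L$ be a lattice with an alternating form $\alpha$ of type $(d_1,\dots,d_g)$, and let $\Gamma\subset{\rm Sp}(L,\alpha)$ be the subgroup acting trivially on $L/3L$. It acts freely on Siegel space. The quotient $V$ is a smooth quasi-projective complex variety. It carries a polarized abelian scheme of the given type, whose monodromy on $H_1$ is the action of $\Gamma$ on $L$. One has $S=L/2L$, $F=\alpha\bmod2$ and $K=L^\sharp/L$, with $L^\sharp$ the dual lattice [7].

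* $\{5\}$ On a smooth connected complex variety $V$, a class in $H^2(V,\mathbf F_2)$ that vanishes at the generic point is the reduction of a class in $H^2(V,\mathbf Z)$. Indeed, ${\rm Br}(V)$ injects into ${\rm Br}(\mathbf C(V))$ [8], so by the Kummer sequence the class is the reduction of a first Chern class.

* $\{6\}$ If $\Lambda$ has finite index in ${\rm SL}_3(\mathbf Z)$, then $H^1(\Lambda,W)=0$ for every finite-dimensional representation $W$ of $\Lambda$ over $\mathbf Q$ [9, §16].

## 3. Formulation of the problem

### 3.1 Definitions

Let $X$ be an $A$-torsor. A point $x\in X(\bar k)$ gives an isomorphism $\tau_x:A_{\bar k}\to X_{\bar k}$, $a\mapsto x+a$. A line bundle $\mathcal L_X$ on $X_{\bar k}$ *represents* $\lambda$ if $\tau_x^*\mathcal L_X$ induces $\lambda$. This does not depend on $x$. We call $(A,\lambda)$ a *counterexample* if no line bundle defined over $k$, on any torsor, represents $\lambda$.

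In the language of [3], $S$ is the stabilizer, $F$ the twist and $U$ the untwisted stabilizer. Equation (2.1) is the product rule of the phases $\eta$. If exactly $a$ of the $d_i$ are odd, then $S/U$ has dimension $2a$.

### 3.2 Choice of representatives

Let $G$ be any group acting on $(S,F)$. The semidirect product $S\rtimes G$ acts on the solutions of (2.1) by
$$(b,\sigma)\,\eta=\sigma\eta+F(\cdot,b),\qquad(\sigma\eta)(x)=\eta(\sigma^{-1}x).$$
Every solution is linear on $U$. After subtracting a linear form we may therefore fix a solution with $\eta|_U=0$.

For $\sigma\in G$ the difference $\sigma\eta-\eta$ is a linear form that vanishes on $U$. Hence there is an element $b_\sigma\in S$, unique up to $U$, with
$$\sigma\eta-\eta=F(\cdot,b_\sigma).\tag{3.1}$$
We let $b_\sigma$ depend only on the action of $\sigma$ on $S$. The element $R(\sigma)=(b_\sigma,\sigma)$ fixes $\eta$, and we call it an *untwisted representative* of $\sigma$. Since $R(\sigma)R(\tau)$ also fixes $\eta$, the representatives close up to $U$:
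$$R(\sigma)R(\tau)=h(\sigma,\tau)R(\sigma\tau),\qquad h(\sigma,\tau)=\sigma b_\tau-b_{\sigma\tau}+b_\sigma\in U.\tag{3.2}$$
Another choice of the $b_\sigma$ changes $h$ by a coboundary. Another choice of $\eta$ has the form $\eta+F(\cdot,v)$. It changes $b_\sigma$ by $\sigma v-v$ and leaves $h$ unchanged. Thus $[h]\in H^2(G,U)$ depends only on the action of $G$ on $(S,F)$.

Now take $G=G_k$, and let $\mathcal L$ correspond to $\eta$. By $\{2\}$ and (3.1),
$$\sigma\mathcal L\otimes\mathcal L^{-1}=\lambda(b_\sigma).$$
Suppose that a Galois invariant class $\mathcal L_X$ on a torsor $X$ represents $\lambda$. Since $\lambda$ is surjective, we can choose $x$ with $\tau_x^*\mathcal L_X=\mathcal L$. Write $\sigma x=x+z_\sigma$, so that $z$ is a cocycle with values in $A$. Then
$$\sigma\mathcal L=\tau_{\sigma x}^*\mathcal L_X=t_{z_\sigma}^*\mathcal L,$$
and hence $\lambda(z_\sigma)=\lambda(b_\sigma)$. So $b-z$ is a cochain with values in $K$ whose coboundary is $h$. We conclude:
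$$\text{if such a class }\mathcal L_X\text{ exists, then }[h]\text{ maps to zero in }H^2(k,K).\tag{3.3}$$

We will detect $[h]$ as follows. Let $\rho$ be a linear form on $U$. On the stabilizer of $\rho$ in $G$, the cocycle $\rho\circ h$ defines a central extension by $\mathbf F_2$. If $\sigma$ and $\tau$ fix $\rho$ and commute, the commutator of their lifts is
$$c_\rho(\sigma,\tau)=\rho\big((\sigma-1)b_\tau-(\tau-1)b_\sigma\big).\tag{3.4}$$
On an abelian subgroup $c_\rho$ is bimultiplicative. In particular it does not change if $\sigma$ and $\tau$ are replaced by odd powers.

## 4. Derivation of the main result

### 4.1 Extension in two steps

Condition (3.3) concerns $K$, whereas $h$ naturally takes values in the smaller group $U$. A quadratic twist removes this discrepancy.

Let $(A,\lambda)$ be defined over a field $k_0$, and assume

* **(a)** $[h]\ne0$ in $H^2(k_0,U)$;
* **(b)** $G_{k_0}$ fixes no nonzero element of $K/2K$.

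Let $A'$ be the twist of $A$ over $k_0(t)$ by the quadratic character of $\sqrt t$, acting through the automorphism $-1$. This automorphism preserves $\lambda$, so $A'$ has a polarization $\lambda'$ of the same type. Let $K'$ be its kernel. Since $-1$ acts trivially on $S$, the cocycle of $A'$ is the inflation of that of $A$.

Pass to $k_0((t))$, whose Galois group $G$ is an extension of $G_{k_0}$ by the inertia group $I\cong\hat{\mathbf Z}$. We compute the cohomology of $K'$ first for $I$ and then for $G_{k_0}$. A generator of $I$ acts on $K'$ as $-1$, so
$$(K')^I=U,\qquad H^1(I,K')=K/2K.$$
The second isomorphism is evaluation of a cocycle on the generator. It is $G_{k_0}$-equivariant, because a cocycle takes the same value on all odd powers of the generator, and signs are invisible on $K/2K$. The inflation-restriction sequence therefore contains
$$(K/2K)^{G_{k_0}}\longrightarrow H^2(k_0,U)\longrightarrow H^2(G,K').$$
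By (b) the second map is injective, and by (a) the image of $[h]$ is nonzero. Hence (3.3) fails for $A'$ over $k_0((t))$, and a fortiori over $k_0(t)$. We have shown:
$$\text{(a) and (b) imply that }(A',\lambda')\text{ is a counterexample over }k_0(t).\tag{4.1}$$

### 4.2 Representatives that do not commute

Let $N\subset M$ be lattices of the same rank, and $M^\vee={\rm Hom}(M,\mathbf Z)$. Put
$$L=N\oplus M^\vee,\qquad\alpha\big((y,\xi),(y',\xi')\big)=\xi(y')-\xi'(y).$$
The type of $\alpha$ is given by the elementary divisors of $N$ in $M$. In $S=L/2L$ the subgroup $U$ consists of the classes of those $(y,\xi)$ with $y\in2M$ and $\xi(N)\subset2\mathbf Z$. The function
$$\eta(y,\xi)=\xi(y)\bmod2$$
satisfies (2.1) and vanishes on $U$.

We use two kinds of automorphisms of $(L,\alpha)$.

An element $\gamma\in{\rm GL}(M)$ with $\gamma N=N$ acts by $(y,\xi)\mapsto(\gamma y,\xi\circ\gamma^{-1})$. It fixes $\eta$, so we may take $b_\gamma=0$.

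A rational symmetric bilinear form $B$ on $M$ with $B(N,M)\subset\mathbf Z$ acts by
$$s_B(y,\xi)=(y,\xi+B(y,\cdot)).$$
It changes $\eta$ by $B(y,y)\bmod2$. This is a linear form on $N/2N$, and it vanishes for $y\in N\cap2M$. Hence there is a $\xi_B\in M^\vee$ with
$$\xi_B(y)\equiv B(y,y)\pmod2\qquad(y\in N),$$
and we may take $b_{s_B}=(0,\xi_B)$.

Fix $\ell\in M$ and define $\rho(y,\xi)=\xi(\ell)\bmod2$ on $U$. Suppose that
$$\begin{aligned}
&\gamma\text{ preserves }B,\qquad &&\gamma\ell=a\ell+u\ \text{ with }a\text{ odd and }u\in N,\\
&B(\ell,N\cap2M)\subset2\mathbf Z,\qquad &&B(u,u)\text{ is odd}.
\end{aligned}\tag{4.2}$$
The first condition says that $\gamma$ and $s_B$ commute. The second implies that $\gamma$ fixes $\rho$, and the third that $s_B$ does. Formula (3.4) and the fourth condition then give
$$c_\rho(\gamma,s_B)=c_\rho(\gamma^{-1},s_B)=\xi_B(\gamma\ell-\ell)=\xi_B(u)=B(u,u)=1\pmod2.\tag{4.3}$$

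These conditions can be met in rank three. Let $d$ be a multiple of 16, and $c=d/4$. Let $M$ have the basis $x_0,x_1,x_2$, and put
$$\gamma x_0=x_0+x_1,\qquad\gamma x_1=x_1+x_2,\qquad\gamma x_2=x_2,$$
$$\big(B(x_i,x_j)\big)=\begin{pmatrix}2/d&1/2&1\\1/2&-1&0\\1&0&0\end{pmatrix},$$
$$\ell=x_0,\qquad u=x_1-cx_0,\qquad N=\langle dx_0,\,u,\,x_2\rangle.$$
Then $M/N\cong\mathbf Z/d$, and substitution shows that $\gamma$ preserves $B$. Furthermore
$$\gamma x_0=(1+c)x_0+u,\qquad\gamma u=(1-c)u+x_2-c^2x_0.$$
Since $c^2=d\cdot(d/16)$, it follows that $\gamma N=N$. Also $a=1+c$ is odd.

The values of $B$ on the three generators of $N$, paired with $x_0,x_1,x_2$, are
$$(2,\ d/2,\ d),\qquad(0,\ -1-d/8,\ -c),\qquad(1,\ 0,\ 0).$$
So $B(N,M)\subset\mathbf Z$. We have $N\cap2M=2N+\mathbf Z\,dx_0$ and $B(x_0,dx_0)=2$, which gives the third condition. Finally $B(u,u)=-1-d/8$ is odd. Thus (4.2) holds, on a lattice $L$ of type $(1,1,d)$.

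Now consider any type with $d_1,d_2$ odd and $16|d_g$. Take $d=d_g$ and put
$$N'=\langle dx_0,\,d_1u,\,d_2x_2\rangle,\qquad L'=N'\oplus M^\vee.$$
The lattice $L'$ has type $(d_1,d_2,d_g)$ and contains $d_2L$. Hence $L'/2L'=L/2L$, with the same form $F$.

Let $e=3d_2$. Each of $w=\gamma$ and $w=s_B$ satisfies $(w-1)^3=0$ on $L$. Since $e$ is odd,
$$(w^e-1)L\subset eL\subset3L'.$$
So $\gamma^e$ and $s_B^e$ preserve $L'$ and act trivially on $L'/3L'$.

Let $L_D$ be the orthogonal sum of $L'$ and a lattice of type $(d_3,\dots,d_{g-1})$. We let $\gamma^e$ and $s_B^e$ act trivially on the second summand, and extend $\rho$ by zero. Let $\Gamma$ be the group of $\{4\}$ for $L_D$, and $\Gamma'$ the stabilizer of $\rho$ in $\Gamma$. By (4.3),
$$\gamma^e\text{ and }s_B^e\text{ are commuting elements of }\Gamma'\text{ with }c_\rho(\gamma^e,s_B^e)=1.\tag{4.4}$$

### 4.3 Determination of the obstruction

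Let $V$ be the variety of $\{4\}$ for $L_D$. Take $k_0=\mathbf C(V)$, and let $(A,\lambda)$ be the generic fibre. The group $G_{k_0}$ has the same image as $\Gamma$ in the automorphism groups of $S$ and $K$. We verify (b) and (a).

Write $L_D$ as an orthogonal sum of planes of types $d_1,\dots,d_g$. Then $K/2K$ is a sum of copies of $\mathbf F_2^2$, one for each even $d_i$. On each plane separately $\Gamma$ contains
$$\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\3&1\end{pmatrix}.$$
These generate ${\rm SL}_2(\mathbf F_2)$, which fixes no nonzero vector. This proves (b).

Let $V'\to V$ be the finite covering that belongs to $\Gamma'$. Siegel space is contractible, so the cohomology of $V'$ is that of $\Gamma'$. Consider
$$\kappa=[\rho\circ h]\in H^2(\Gamma',\mathbf F_2)=H^2(V',\mathbf F_2).$$
It is inflated from a finite quotient of $\Gamma'$. Its restriction to the generic point is therefore the class of $\rho\circ h$ in $H^2(\mathbf C(V'),\mathbf F_2)$.

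Suppose that $[h]=0$ in $H^2(k_0,U)$. Then this restriction vanishes. By $\{5\}$, $\kappa$ is the reduction of a class in $H^2(\Gamma',\mathbf Z)$, that is, of a central extension of $\Gamma'$ by $\mathbf Z$. It is shown in appendix A that in every such extension the lifts of $\gamma^e$ and $s_B^e$ commute. They then commute in the extension by $\mathbf F_2$ as well, contrary to (4.4). This proves (a).

Applying (4.1) we arrive at our main result, statement (I):

> *For every type with $d_1,d_2$ odd and $16|d_g$, the twist by $\sqrt t$ of the generic polarized abelian variety over $\mathbf C(V)$ is a counterexample over $\mathbf C(V)(t)$.*

## 5. Properties of the obstruction

### 5.1 Types without counterexamples

Suppose that at most one $d_i$ is odd. Then $S/U$ has dimension zero or two. The function that is $0$ on $U$ and $1$ outside $U$ satisfies (2.1), and it is Galois invariant. By $\{2\}$ it gives an invariant class on $A$ itself. Since $A$ has a rational point, this class comes from a line bundle over $k$, by $\{3\}$.

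Suppose next that all $d_i$ are odd. Then $U=0$, and by (3.2) the $b_\sigma$ form a cocycle with values in $A[2]$. Let $X$ be the corresponding torsor, with a point $x$ such that $\sigma x=x+b_\sigma$. Define $\mathcal L_X$ by $\tau_x^*\mathcal L_X=\mathcal L$. Because $\sigma\mathcal L=t_{b_\sigma}^*\mathcal L$, the class $\mathcal L_X$ is invariant.

The Galois stable set $x+A[2]$ is a zero-cycle of degree $4^g$, whereas $h^0(\mathcal L_X)=d_1\cdots d_g$ is odd. So the obstruction in $\{3\}$ vanishes.

Every type with $g\le2$ falls under one of these two cases. This proves (III).

### 5.2 Number fields

The form $B$ of section 4.2 is indefinite, and $\gamma$ has infinite order. In rank four we can satisfy (4.2) with $B$ positive definite and $\gamma$ of finite order. The commuting pair can then be realized over a $p$-adic field.

Let $M$ have the basis $x_j$, $j\in\mathbf Z/4$, and let $\gamma x_j=x_{j+1}$. Define $\pi:M\to\mathbf Z/16$ by $\pi(x_j)=5^j$, which makes sense since $5^4\equiv1\pmod{16}$. Put $N=\ker\pi$. Then $\gamma N=N$, and the type is $(1,1,1,16)$. Let
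$$B(x_j,x_j)=\tfrac{17}8,\qquad B(x_j,x_{j\pm1})=\tfrac58,\qquad B(x_j,x_{j+2})=\tfrac18.$$
This form is $\gamma$-invariant, and it is positive definite by diagonal dominance. It satisfies $B(x,y)\equiv\pi(x)\pi(y)/8$ modulo $\mathbf Z$, so that $B(N,M)\subset\mathbf Z$.

Take $\ell=x_0$ and $u=x_1-5x_0$. Then
$$N\cap2M=2N+16\mathbf Zx_0,\qquad B(x_0,16x_0)=34,\qquad B(u,u)=49.$$
Hence (4.2) holds.

Let $p=17$, and embed $N$ in the torus ${\rm Hom}(M,\mathbf Q_p^\times)$ by
$$y\mapsto\big(x\mapsto p^{B(y,x)}\big).$$
Since $B$ is symmetric and positive definite, the quotient is an abelian variety $A_1$ over $\mathbf Q_p$, and the inclusion $N\subset M$ defines a polarization of type $(1,1,1,16)$ [11]. The map $\gamma$ is an automorphism of this polarized variety.

The 2-torsion points of $A_1$ are
$$t_{y,\xi}(x)=(\sqrt p\,)^{B(y,x)}(-1)^{\xi(x)},\qquad(y,\xi)\in L/2L.$$
Their Weil pairing is $t_{y,\xi}(y')/t_{y',\xi'}(y)$. Thus $(S,F)$ is $(L/2L,\alpha)$. A Galois element acts on $S$ trivially if it fixes $\sqrt p$, and as $s_B$ otherwise.

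Let $A_2$ be the twist of $A_1$ by the unramified homomorphism that sends Frobenius to $\gamma$. The tame Galois group is generated by a Frobenius element $\sigma$ fixing $\sqrt p$ and a generator $\iota$ of tame inertia, with
$$\sigma\iota\sigma^{-1}=\iota^{17}.$$
On $A_2[2]$ these act as $\gamma$ and $s_B$. Their image is an abelian group of exponent dividing 4. Its central extension defined by $\rho\circ h$ is therefore a 2-group of exponent dividing 8.

If $[h]$ vanished over $\mathbf Q_{17}$, the Galois action would lift to this extension. The lift would be tame, since the extension is a 2-group. The images of $\iota^{17}$ and $\iota$ would be equal, so the images of $\sigma$ and $\iota$ would commute. This contradicts (4.3). Hence $A_2$ satisfies (a) over $\mathbf Q_{17}$.

In appendix B we deduce that some polarized abelian fourfold over a number field $k_0$ satisfies both (a) and (b). Multiplying it by principally polarized elliptic curves changes neither $K$ nor $[h]$. Statement (II) now follows from (4.1).

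## 6. Conclusions

In characteristic zero the question of Poonen and Stoll has a positive answer for all polarized abelian varieties of dimension $g$ exactly when $g\le2$. For types with $16|d_g$ the answer is now complete: counterexamples exist if and only if at least two of the $d_i$ are odd. Both statements follow from the cocycle (3.2) of the untwisted representatives, together with the two-step argument (4.1).

We have not classified all types. Those with at least two odd entries, at least one even entry and $16\nmid d_g$ are not treated here, although some of them are covered by [2]. We also do not know whether (II) holds for $g=3$, or with $k_0=\mathbf Q$.

## Appendix A. Central extensions by the integers

We keep the notation of section 4.2, with $M$ of rank three. We show that in any central extension of $\Gamma'$ by $\mathbf Z$ the lifts of $\gamma^e$ and $s_B^e$ commute.

Let $\Lambda$ be the group of elements of ${\rm SL}(M)$ that preserve $N'$ and induce an element of $\Gamma'$. It has finite index in ${\rm SL}_3(\mathbf Z)$ and contains $\gamma^e$.

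Let $\Sigma$ be the group of symmetric forms $B'$ with $B'(N',M)\subset\mathbf Z$ and $s_{B'}\in\Gamma'$. It is a lattice of full rank in the space of rational symmetric forms on $M$, and it contains $eB$. We view $\Sigma$ as a subgroup of $\Gamma'$. It is normalized by $\Lambda$, which acts on forms in the natural way.

Let $\tilde\Sigma$ be the preimage of $\Sigma$ in the extension. The commutator in $\tilde\Sigma$ is a $\Lambda$-invariant alternating form on $\Sigma$. Since $\Lambda$ is Zariski dense in ${\rm SL}_3$, the complexification of this form is invariant under ${\rm SL}_3(\mathbf C)$. But the scalar matrix $\omega$, a primitive cube root of unity, multiplies every bilinear form on $\Sigma\otimes\mathbf C$ by $\omega^4\ne1$. So the commutator vanishes, and $\tilde\Sigma$ is a free abelian group.

The extension is central, so $\Lambda$ acts on $\tilde\Sigma$ by conjugation. We obtain an exact sequence of $\Lambda$-modules
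$$0\to\mathbf Q\to\tilde\Sigma\otimes\mathbf Q\to\Sigma\otimes\mathbf Q\to0.$$
Its class lies in $H^1(\Lambda,{\rm Hom}(\Sigma,\mathbf Q))$, which is zero by $\{6\}$. Hence the sequence splits.

Since $\gamma^e$ fixes $eB$, it fixes every preimage of $eB$ in $\tilde\Sigma\otimes\mathbf Q$. As $\tilde\Sigma$ is torsion free, the same holds in $\tilde\Sigma$. This is the assertion.

## Appendix B. Passage to a number field

There is a smooth geometrically connected variety $H$ over $\mathbf Q$, carrying a polarized abelian scheme of type $(1,1,1,16)$, with two properties:

* Every polarized abelian variety of this type over a field $k\supset\mathbf Q$ is the fibre over a $k$-point of $H$.
* The geometric monodromy is the full group ${\rm Sp}(L,\alpha)$.

To obtain $H$, start from the moduli stack. Its universal family carries a canonical very ample line bundle, the cube of the pullback of the Poincaré bundle along $(1,\lambda)$. Let $H$ be the bundle of frames of its direct image [7]. The first property holds because every vector space has a basis. The second holds because the general linear group is connected.

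The nonzero elements of $K/2K$ form an étale covering $H'\to H$ of degree three. It is geometrically connected, by the first argument of section 4.3.

Let $P\in H(\mathbf Q_{17})$ correspond to $A_2$. Shrink $H$ around $P$ so that there is an étale map $f:H\to\mathbf A^r$ over $\mathbf Q$. We use Hilbert's irreducibility theorem in the following form [12]: the points of $\mathbf Q^r$ over which the fibre of $H'\to\mathbf A^r$ is the spectrum of a field are dense in $\mathbf Q_{17}^r$. Choose such a point $v$ close to $f(P)$.

The fibre of $H$ over $v$ is then the spectrum of a number field $k_0$. Let $(A,\lambda)$ be the corresponding polarized abelian variety. The fibre of $H'$ is a cubic field extension of $k_0$. So $G_{k_0}$ permutes the three nonzero elements of $K/2K$ transitively, which gives (b).

By the inverse function theorem there is a point $P'\in H(\mathbf Q_{17})$ close to $P$ with $f(P')=v$. It defines an embedding $k_0\subset\mathbf Q_{17}$.

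Consider the finite étale scheme over $H_{\mathbf Q_{17}}$ of isomorphisms between the pair $(S,F)$ of $A_2$ and that of the family. It has a rational point above $P$. By the inverse function theorem again, it has one above $P'$ if $v$ is close enough to $f(P)$. Thus $A$ and $A_2$ have isomorphic pairs $(S,F)$ over $\mathbf Q_{17}$.

By sections 3.2 and 5.2, the class $[h]$ of $A$ is nonzero over $\mathbf Q_{17}$. It is therefore nonzero over $k_0$, which gives (a).

## References

[1] B. Poonen and M. Stoll, *The Cassels–Tate pairing on polarized abelian varieties*, Ann. of Math. 150 (1999) 1109.

[2] J. Laga, *Polarizations, torsors and theta groups*, arXiv:2510.24678.

[3] A.N. Schellekens, *Fixed point resolution in extended WZW-models*, hep-th/9905153.

[4] J. Fuchs, A.N. Schellekens and C. Schweigert, *A matrix S for all simple current extensions*, Nucl. Phys. B473 (1996) 323.

[5] D. Mumford, *On the equations defining abelian varieties I*, Invent. Math. 1 (1966) 287.

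[6] B. Poonen and E. Rains, *Self cup products and the theta characteristic torsor*, arXiv:1104.2105.

[7] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd ed., chapters 6 and 7; C. Birkenhake and H. Lange, *Complex Abelian Varieties*, 2nd ed., chapter 8.

[8] J.-L. Colliot-Thélène and A.N. Skorobogatov, *The Brauer–Grothendieck Group*, Springer (2021).

[9] H. Bass, J. Milnor and J.-P. Serre, *Solution of the congruence subgroup problem for ${\rm SL}_n$ ($n\ge3$) and ${\rm Sp}_{2n}$ ($n\ge2$)*, Publ. Math. IHES 33 (1967) 59.

[10] F.A. Bogomolov, *The Brauer group of quotient spaces by linear group actions*, Math. USSR Izv. 30 (1988) 455.

[11] D. Mumford, *An analytic construction of degenerating abelian varieties over complete rings*, Compositio Math. 24 (1972) 239; S. Bosch and W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991) 653.

[12] J.-P. Serre, *Topics in Galois Theory*, chapter 3.
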